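\documentclass[aps,pra,reprint]{revtex4-1}

\usepackage{amsmath,amssymb,bm}
\usepackage{braket}

\def\cP{\mathcal{P}}
\def\ii{\mathrm{i}}
\def\vac{\ket{\mathrm{vac}}}
\def\bn{{\bm n}}

\begin{document}

\title{Optimal four-state Bell analyzer for spectrally distinct photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We design an analyzer for all four frequency-bin Bell states that uses two electro-optic modulators, one pulse shaper, and any even number $N\geq2$ of entangled ancilla photons. With ideal components it never errs and succeeds with probability $1-1/(N+2)$. Four ancilla photons thus give $5/6$, where earlier schemes in any encoding give $3/4$. We prove that no passive linear-optical analyzer without feedforward does better, whatever its interferometer or ancilla state. With a reweighted ancilla the same device answers in every trial, with error probability $\frac12\sin^2[\pi/(N+4)]$. This improves the earlier $1/N$ scaling to $1/N^2$, which we also prove optimal.
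\end{abstract}

\maketitle

Teleportation and entanglement swapping link the nodes of a quantum network through a measurement of two photons in the Bell basis~\cite{Bennett1993,Zukowski1993}. In a wavelength-multiplexed network these photons arrive at different frequencies, so a spatial beamsplitter no longer hides which is which. Lingaraju \emph{et al.}~\cite{Lingaraju2021} removed this obstacle by mixing the frequencies themselves. Their Bell state analyzer (BSA) is a quantum frequency processor (QFP)~\cite{Lukens2017} made of two electro-optic phase modulators (EOMs) with a pulse shaper in between. It separated the states $\ket{\Psi^\pm}=(\ket{01}\pm\ket{10})/\sqrt2$ with an accuracy near 98\%.

That device, however, cannot separate $\ket{\Phi^\pm}=(\ket{00}\pm\ket{11})/\sqrt2$, and its design keeps each photon in the computational bins with probability $0.9739$. Its efficiency $\cP$, the probability of unambiguously identifying one of four equiprobable Bell states, is therefore about $0.9739^2/2=0.474$. Passive optics can exceed $\cP=1/2$ only with ancilla photons~\cite{Calsamiglia2001}, as recent experiments have done~\cite{Bayerbach2023,Bayerbach2026}. With $N$ entangled ancilla photons, Grice reached $\cP=1-1/(N+2)$ when $N+2$ is a power of two~\cite{Grice2011}. Unentangled photons give $3/4$ at $N=4$~\cite{Ewert2014} and $403/512$ at $N=28$~\cite{Yamazaki2023}; see Ref.~\cite{Kumar2026} for a recent analysis. When forced to answer in every trial, the schemes of Refs.~\cite{Grice2011} and~\cite{Yamazaki2023} err with probability $\varepsilon=1/(2N+4)$ and $\varepsilon=1/(N+4)$, respectively.

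Olivo and Grosshans~\cite{Olivo2018} proved that $\cP\leq1-1/(N+2)$ for even $N$, provided that the interferometer never mixes logical 0 with logical 1. For other interferometers they gave numerical evidence in small cases. The proviso matters here, since an EOM can couple any two frequency bins. To our knowledge, the unrestricted bound has been known only for $N=0$, and no scheme has been known to reach it unless $N+2$ is a power of two.

In this work, we close both gaps, keeping the three-element layout of Ref.~\cite{Lingaraju2021}. For every even $N$ we give closed-form QFP settings and two ancilla states, which achieve, respectively,
\begin{equation}
\label{eq:achieve}
\cP=1-\frac{1}{N+2}
\quad\text{and}\quad
\varepsilon=\frac12\sin^2\frac{\pi}{N+4}.
\end{equation}
We then show that every analyzer built from a fixed passive interferometer, photon counters, and an ancilla of mean photon number $N$ obeys
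\begin{equation}
\label{eq:limits}
\cP\leq1-\frac{1}{N+2}
\quad\text{and}\quad
\varepsilon\geq\frac{1}{4(N+2)^2}.
\end{equation}
Our efficiency is thus exactly optimal, and our error has the optimal scaling.

We begin with the processor. Fix an even $N$ and put $m=N/2+1$. Let $M$ be the smallest power of two with $M\geq m$, and put $L=2M$. We split a frequency grid of spacing $\Delta\omega$ into two interleaved subgrids $s\in\{0,1\}$, and let $a^\dagger_{s,n}$ create a photon in bin $(s,n)$, at frequency $\omega_0+(2n+s)\Delta\omega$. The logical state $\ket{ss'}$ has one photon in $A_s=(s,0)$ and one in $B_{s'}=(s',M)$. For $N=0$ this is the adjacent encoding of Ref.~\cite{Lingaraju2021}. The ancilla will occupy the remaining bins with $0\leq n<L$. As usual for a QFP, all photons are synchronized and share one lineshape narrower than $\Delta\omega$, which factors out of the calculation.

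Both EOMs are driven with period $\pi/\Delta\omega$, so they do not couple the subgrids. On either subgrid we represent single-photon amplitudes $f_n$ by the periodic envelope $f(x)=\sum_nf_ne^{2\pi\ii nx}$, where $x\in[0,1)$ is $-\Delta\omega t/\pi$ modulo 1. The EOMs multiply $f(x)$ by $e^{\ii\varphi_1(x)}$ and $e^{\ii\varphi_2(x)}$, and the shaper multiplies $f_n$ by $e^{\ii\theta_n}$. Writing $\ell=\lfloor Lx\rfloor$ for the time slot, we choose
\begin{equation}
\label{eq:settings}
\begin{gathered}
\varphi_1=-\frac{\pi\ell^2}{L},\qquad \theta_n=-\frac{\pi n^2}{L},\\
\varphi_2=\frac{\pi\ell^2}{L}-2\pi\ell x+\frac{\pi}{4}.
\end{gathered}
\end{equation}
The first two elements form a temporal Talbot array illuminator~\cite{FernandezPousa2017}. The link between the Talbot effect and the discrete Fourier transform is known~\cite{Widomski2023}, and three-element Fourier gates have been designed numerically~\cite{Lu2018,Lu2022}. We need an exact transform of arbitrary size, which Eq.~(\ref{eq:settings}) provides as follows.

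Since $L$ is even, $e^{\ii\pi p^2/L}$ has period $L$ in $p$, and the Gauss sum $\sum_{p=0}^{L-1}e^{\ii\pi(p+n)^2/L}$ equals $e^{\ii\pi/4}\sqrt L$ for every integer $n$. Expanding the square shows that the shaper acts as
\begin{equation}
f(x)\mapsto\frac{e^{-\ii\pi/4}}{\sqrt L}\sum_{p=0}^{L-1}e^{\ii\pi p^2/L}f(x+p/L).
\end{equation}
A photon that enters the QFP in bin $j$, with $0\leq j<L$, therefore leaves the shaper with envelope
\begin{multline}
\label{eq:sort}
\frac{e^{-\ii\pi/4}}{\sqrt L}\sum_{p=0}^{L-1}e^{\ii\pi[p^2-(\ell+p)^2]/L}\,e^{2\pi\ii j(x+p/L)}\\
=\sqrt L\,\delta_{\ell j}\,e^{-\ii\varphi_2(x)}.
\end{multline}
The second EOM cancels the remaining phase and leaves a flat pulse in slot $j$. Its $n$th Fourier coefficient is $h_ne^{-2\pi\ii nj/L}/\sqrt L$, where $h_0=1$ and otherwise
\begin{equation}
h_n=e^{-\ii\pi n/L}\,\frac{\sin(\pi n/L)}{\pi n/L}.
\end{equation}

The factor $h_n$ does not depend on $j$, so no sideband has to be discarded. We group the output bins into $L$ combs per subgrid and define $c^\dagger_{s,k}=\sum_{n\equiv k\,(\mathrm{mod}\,L)}h_na^\dagger_{s,n}$ for $0\leq k<L$. These modes are normalized, by the identity $\sum_{q\in\mathbb Z}(y+q)^{-2}=\pi^2/\sin^2\pi y$ for $k\neq0$ and trivially for $k=0$. The QFP thus performs
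\begin{equation}
\label{eq:dft}
a^\dagger_{s,j}\mapsto\frac1{\sqrt L}\sum_{k=0}^{L-1}e^{-2\pi\ii jk/L}\,c^\dagger_{s,k}
\end{equation}
with unit fidelity and unit probability. A cyclic demultiplexer sends each comb to its own number-resolving detector, which need not resolve arrival times.

Next we construct the ancilla. Regard the integers $0,\dots,M-1$ as bit strings, with bitwise sum $\oplus$ and binary inner product $g\cdot g'$. Because Eq.~(\ref{eq:dft}) is invertible, there are superpositions $\alpha_{s,g}$ and $\beta_{s,g}$ of the input bins $0\leq j<L$ for which
\begin{equation}
\label{eq:walsh}
\begin{aligned}
\alpha^\dagger_{s,g}&\mapsto\frac1{\sqrt L}\sum_k(-1)^{g\cdot\lfloor k/2\rfloor}\,c^\dagger_{s,k},\\
\beta^\dagger_{s,g}&\mapsto\frac1{\sqrt L}\sum_k(-1)^{g\cdot\lfloor k/2\rfloor+k}\,c^\dagger_{s,k},
\end{aligned}
\end{equation}
where $0\leq g<M$. The sign patterns are the rows of a Hadamard matrix, so these modes are orthonormal. Those with $g=0$ are the signal bins $A_s$ and $B_s$, and the others are free for the ancilla. Define the pair operators $P_{s,g}=\alpha^\dagger_{s,g}\beta^\dagger_{s,g}$ and, for $0\leq K<m$,
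\begin{equation}
Q_{s,K}=\prod_{i=0}^{K-1}P_{s,K\oplus i},\qquad Q_{s,0}=1.
\end{equation}
The labels $K\oplus i$ are distinct and nonzero, so $Q_{s,K}$ puts one photon in each of $2K$ ancilla modes. Our $N$-photon ancilla is
\begin{equation}
\label{eq:ancilla}
\ket{\Xi}=\sum_{K=0}^{m-1}w_K\,Q_{0,K}\,Q_{1,m-1-K}\vac,
\end{equation}
with $w_K\geq0$ and $\sum_Kw_K^2=1$. We set $w_{-1}=w_m=0$.

The idea of hiding a signal's photon number in such a superposition goes back to Knill, Laflamme, and Milburn~\cite{KLM2001}. For $m=M$ and equal weights, Eq.~(\ref{eq:ancilla}) is Grice's ancilla~\cite{Grice2011}, in which every label $g\neq0$ holds a pair on one subgrid or the other. That requirement is what forces a power of two. We avoid it by filling the subgrids independently, leaving some modes empty, and decoding each subgrid with its own sign pattern.

The decoding uses two kinds of operators. Let $S$ multiply every $c^\dagger_{s,k}$ by $(-1)^k$. Let $T_{s,g}$ multiply $c^\dagger_{s,k}$ by $(-1)^{g\cdot\lfloor k/2\rfloor}$, on subgrid $s$ only. Every count pattern $\ket{\bn}$ is an eigenstate of all these operators, with eigenvalues $\pm1$ that are computed from the counts. From now on we identify input modes with their images under Eq.~(\ref{eq:walsh}). Then $S$ exchanges each $\alpha_{s,g}$ with $\beta_{s,g}$, while $T_{s,g}$ turns $P_{s,g'}$ into $P_{s,g'\oplus g}$. Now $P_{s,0}Q_{s,K-1}$ is the product of $P_{s,(K-1)\oplus i}$ over $0\leq i<K$. With $g_K=K\oplus(K-1)$, it follows that
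\begin{equation}
\label{eq:absorb}
T_{s,g_K}\,\big(P_{s,0}\,Q_{s,K-1}\big)\,T_{s,g_K}=Q_{s,K}
\end{equation}
for $1\leq K<m$. In words, a signal pair together with $K-1$ ancilla pairs yields the same detection amplitudes as $K$ ancilla pairs, up to a known sign.

We can now follow the four Bell states. The ancilla places an even number of photons on subgrid 0. The total count there is thus odd for $\ket{\Psi^\pm}$ and even for $\ket{\Phi^\pm}$. Moreover, $S$ fixes $\ket\Xi$ and sends $\ket{\Psi^\pm}$ to $\pm\ket{\Psi^\pm}$, so these two states are always identified correctly.

For the input $\ket{\Phi^\pm}=(P_{0,0}\pm P_{1,0})\vac/\sqrt2$, the component with $2J$ photons on subgrid 0 is
\begin{equation}
\frac{w_{J-1}\ket{u_J}\pm w_J\ket{v_J}}{\sqrt2},\qquad 0\leq J\leq m,
\end{equation}
with the normalized states
\begin{equation}
\begin{aligned}
\ket{u_J}&=\big(P_{0,0}\,Q_{0,J-1}\big)\,Q_{1,m-J}\vac,\\
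\ket{v_J}&=Q_{0,J}\,\big(P_{1,0}\,Q_{1,m-J-1}\big)\vac.
\end{aligned}
\end{equation}
At $J=0$ and $J=m$ only one term is present, and the sign is lost. For $0<J<m$, Eq.~(\ref{eq:absorb}) shows that $G_J=T_{0,g_J}T_{1,g_{m-J}}$ exchanges $\ket{u_J}$ and $\ket{v_J}$. If $\lambda$ is the eigenvalue of $G_J$ on the observed pattern $\bn$, the amplitude of that pattern is
\begin{equation}
\label{eq:amplitude}
\frac{w_{J-1}\pm\lambda w_J}{\sqrt2}\,\braket{\bn|u_J}.
\end{equation}
With equal weights $w_K=1/\sqrt m$, this vanishes unless $\lambda$ is the sign of the input. The inconclusive values $J=0$ and $J=m$ together have probability $1/m$. Averaging over all four states gives $\cP=1-1/(2m)$, the first part of Eq.~(\ref{eq:achieve}).

The smallest new case is $N=4$, for which $L=8$ and
\begin{equation}
\ket\Xi=\frac{P_{1,2}P_{1,3}+P_{0,1}P_{1,1}+P_{0,2}P_{0,3}}{\sqrt3}\vac.
\end{equation}
The three terms occupy disjoint sets of modes, so this is a three-level Greenberger--Horne--Zeilinger state of four photons. One reads the sign of $\ket{\Phi^\pm}$ from $T_{0,1}T_{1,3}$ if subgrid 0 registers two photons, and from $T_{0,3}T_{1,1}$ if it registers four. The efficiency is $5/6$.

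Suppose instead that every trial must give an answer. We then report the sign $\lambda$ for $0<J<m$ and a random sign otherwise. The states $\ket{u_J}$ and $\ket{v_J}$ differ in the occupation of $A_0$, so $\braket{u_J|G_J|u_J}=0$, and each value of $\lambda$ carries half the weight of $\ket{u_J}$. By Eq.~(\ref{eq:amplitude}), a given $J$ contributes $(w_J-w_{J-1})^2/4$ to the error for either of $\ket{\Phi^\pm}$. The same expression holds at $J=0$ and $J=m$. Hence
\begin{equation}
\varepsilon=\frac18\sum_{J=0}^m(w_J-w_{J-1})^2.
\end{equation}
This favors tapered weights, as Franson \emph{et al.}\ found for logic gates with feedforward~\cite{Franson2002}. We take the sine profile familiar from phase estimation~\cite{Berry2000},
\begin{equation}
w_K=\sqrt{\frac{2}{m+1}}\,\sin\frac{\pi(K+1)}{m+1}.
\end{equation}
It satisfies $w_{K-1}+w_{K+1}=2w_K\cos[\pi/(m+1)]$, and so $\varepsilon=\{1-\cos[\pi/(m+1)]\}/4$. This is the second part of Eq.~(\ref{eq:achieve}).

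Table~\ref{tab} compares both designs with Grice's. Twelve ancilla photons suffice for an ideal accuracy above 98\% over all four states, with no event discarded. The schemes of Refs.~\cite{Grice2011} and~\cite{Yamazaki2023} first reach that level with 30 and 48 ancilla photons.

\begin{table}[tb]
\caption{Efficiency $\cP$ and forced-answer error $\varepsilon$ with at most $N$ ancilla photons. Our values follow from Eq.~(\ref{eq:achieve}). The comparison uses the largest scheme of Ref.~\cite{Grice2011} that fits the budget, which has the highest earlier efficiency known to us.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & \multicolumn{2}{c}{$\cP$} & \multicolumn{2}{c}{$\varepsilon$ (\%)}\\
$N$ & Ref.~\cite{Grice2011} & This work & Ref.~\cite{Grice2011} & This work\\
\hline
0 & 1/2 & 1/2 & 25 & 25\\
2 & 3/4 & 3/4 & 12.5 & 12.5\\
4 & 3/4 & 5/6 & 12.5 & 7.32\\
6 & 7/8 & 7/8 & 6.25 & 4.77\\
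8 & 7/8 & 9/10 & 6.25 & 3.35\\
10 & 7/8 & 11/12 & 6.25 & 2.48\\
12 & 7/8 & 13/14 & 6.25 & 1.90\\
30 & 31/32 & 31/32 & 1.56 & 0.43\\
\end{tabular}
\end{ruledtabular}
\end{table}

Could more QFP elements, or a better ancilla, do more? To prove Eq.~(\ref{eq:limits}), we allow any passive linear transformation on finitely or countably many modes. The ancilla may be in any state of the non-signal modes that is independent of the signal. It suffices to treat a pure ancilla with exactly $N$ photons, of either parity, and a counter on every output mode, including those that model loss. Any other analyzer arises from a mixture of these by discarding information, which cannot improve $\cP$ or $\varepsilon$. Coherence between different $N$ plays no role, because the total count reveals $N$. The bounds on $1-\cP$ and $\varepsilon$ are convex in $N$, so Jensen's inequality extends them to the mean photon number.

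The amplitude of a pattern $\bn=(n_1,n_2,\dots)$ is linear in the two-qubit input $\ket\chi$. We write it as $\braket{\phi_\bn|\chi}$, where $\sum_\bn\ket{\phi_\bn}\!\bra{\phi_\bn}=I$. For equiprobable Bell states the pattern has probability $p_\bn=\braket{\phi_\bn|\phi_\bn}/4$. When $p_\bn>0$, let
\begin{equation}
\bm r_\bn=\frac{\braket{\phi_\bn|\bm\sigma\otimes I|\phi_\bn}}{\braket{\phi_\bn|\phi_\bn}}
\end{equation}
be the Bloch vector of qubit A in $\ket{\phi_\bn}$, with $\bm\sigma$ the Pauli matrices. A pattern is unambiguous only if $\ket{\phi_\bn}$ is orthogonal to three Bell states. It is then proportional to the fourth, and $\bm r_\bn=0$.

The key observation is that mean counts depend on each photon separately. Let $\braket{a_k|s}$ and $\braket{b_k|s}$ be the amplitudes for a photon in $A_s$ or $B_s$ to reach detector $k$. Unitarity gives $\sum_k\braket{a_k|a_k}=2$. The annihilation operator of that detector is a sum of three parts, acting on the A modes, the B modes, and the ancilla. The cross terms in its number operator change the photon number of A or of B, so they vanish between two-qubit inputs. The mean count is therefore described by
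\begin{equation}
\label{eq:mean}
\sum_\bn n_k\ket{\phi_\bn}\!\bra{\phi_\bn}
=\ket{a_k}\!\bra{a_k}\otimes I+I\otimes\ket{b_k}\!\bra{b_k}+\nu_kI,
\end{equation}
where $\nu_k$ is the mean count due to the ancilla alone.

Let $\bm e_k$ be the unit Bloch vector of $\ket{a_k}$, or any unit vector if $\ket{a_k}=0$. Multiply Eq.~(\ref{eq:mean}) by $(\bm e_k\cdot\bm\sigma)\otimes I/4$ and take the trace. The last two terms drop out, leaving $\sum_\bn p_\bn n_k\,\bm e_k\cdot\bm r_\bn=\braket{a_k|a_k}/2$. Summing over detectors, with $\bm V_\bn=\sum_kn_k\bm e_k$, gives the sum rule
\begin{equation}
\label{eq:sumrule}
\sum_\bn p_\bn\,\bm V_\bn\cdot\bm r_\bn=1.
\end{equation}
Every pattern contains $N+2$ photons. The double sum thus converges absolutely, and $|\bm V_\bn|\leq N+2$. Consequently
\begin{equation}
\label{eq:bias}
\sum_\bn p_\bn|\bm r_\bn|\geq\frac1{N+2}.
\end{equation}
Only inconclusive patterns contribute on the left, each with $|\bm r_\bn|\leq1$. Hence $1-\cP\geq1/(N+2)$, as claimed. The bound holds even if a projection onto any maximally entangled state counts as a success. The argument is in the spirit of the Wigner--Araki--Yanase theorem~\cite{Araki1960}, with the detectors' own number operators as the conserved quantities.

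For the error bound, note that the normalized $\ket{\phi_\bn}$ has squared Schmidt coefficients $(1\pm|\bm r_\bn|)/2$. Its squared overlap with any maximally entangled state is therefore at most $(1+\sqrt{1-|\bm r_\bn|^2})/2\leq1-|\bm r_\bn|^2/4$. The probability of a correct answer is the $p_\bn$-weighted mean of the squared overlap with the reported Bell state. For every decision rule, then,
\begin{equation}
\label{eq:errorbias}
\varepsilon\geq\frac14\sum_\bn p_\bn|\bm r_\bn|^2
\geq\frac14\Big(\sum_\bn p_\bn|\bm r_\bn|\Big)^2.
\end{equation}
Together with Eq.~(\ref{eq:bias}), this completes the proof of Eq.~(\ref{eq:limits}).

The sum rule also shows that an ancilla of $N$ single photons in orthogonal modes cannot reach the $1/N^2$ scaling. The components of $\bm V$ are one-body observables whose matrices $H^\mu$ satisfy $\sum_\mu(H^\mu)^2=I$. The distribution $p_\bn$ also results from a uniform mixture of the four inputs $\ket{ss'}$. With the ancilla, each of these is a Fock state with occupations $o_j\in\{0,1\}$, in which the total variance of $\bm V$ is
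\begin{equation}
\sum_\mu\sum_{j\neq l}|H^\mu_{lj}|^2\,o_j(1+o_l)\leq2(N+2).
\end{equation}
In each of the four states, the mean of $\bm V$ lies within distance 2 of the ancilla's contribution $\bm V_0$. Thus $\sum_\bn p_\bn|\bm V_\bn-\bm V_0|^2\leq2N+8$. Since $\sum_\bn p_\bn\bm r_\bn=0$, we may subtract $\bm V_0$ from $\bm V_\bn$ in Eq.~(\ref{eq:sumrule}). The Cauchy--Schwarz inequality and Eq.~(\ref{eq:errorbias}) then give $\varepsilon\geq1/[8(N+4)]$. The scheme of Ref.~\cite{Yamazaki2023} is within a factor of eight of this limit.

These results carry over to other encodings. The bounds hold for any dual-rail qubits, and the decoding needs only Eq.~(\ref{eq:walsh}), which a network of balanced beamsplitters supplies for path or polarization qubits. Two questions remain open. For odd $N$ we only place the optimal efficiency between $1-1/(N+1)$ and $1-1/(N+2)$. For the error, our upper and lower bounds differ by a factor that tends to $2\pi^2$. The bounds do not address feedforward, squeezing of the signal~\cite{Zaidi2013}, or qubits encoded in several photons~\cite{Lee2018}.

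The main practical cost is the entangled ancilla, whose preparation we do not count, as in Refs.~\cite{Grice2011,Olivo2018}. The stepped drives of Eq.~(\ref{eq:settings}) are also harder to produce than the single tone of Ref.~\cite{Lingaraju2021}, and Eq.~(\ref{eq:dft}) is exact only for sharp steps and unlimited optical bandwidth. The step rate, however, is twice the frequency separation of the two qubits for every $N$. At fixed separation, a larger $N$ calls for a finer grid and not for more steps per second. Photon loss is flagged by the total count. If flagged events are discarded, a uniform transmission $\eta$ multiplies $\cP$ by $\eta^{N+2}$. The four-photon design then outperforms Grice's two- and six-photon schemes whenever $9/10<\eta^2<20/21$. In principle, then, spectral distinctness costs nothing: a three-element QFP can measure photons of different colors as efficiently as any fixed passive circuit with the same even number of ancilla photons can measure identical ones.

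\medskip

\noindent\textbf{Funding.} None.

\medskip

\noindent\textbf{Acknowledgments.} The three-element layout and the interleaved subgrids are taken from Ref.~\cite{Lingaraju2021}. The closest precedents for the ancilla and for the efficiency bound are Refs.~\cite{Grice2011} and~\cite{Olivo2018}.

\medskip

\noindent\textbf{Disclosures.} This study is analytical. No experiment, simulation, or numerical optimization was performed.

\end{document}
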